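\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{ques}[teor]{Question}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{exem}[teor]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cone}{cone}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\DG}{\mathcal{D}(\mathcal{G})}
\newcommand{\CG}{\mathcal{C}(\mathcal{G})}
\newcommand{\plus}{\stackrel{+}{\longrightarrow}}

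\title{Direct limits in the heart of a t-structure:\\ cogenerators and precovers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\bf Let $\cG$ be a Grothendieck category. We prove that the co-aisle of an arbitrary t-structure in $\DG$ is closed under direct limits if, and only if, it is precovering, and that every precovering heart is AB5. For a smashing and left nondegenerate t-structure, we show that the heart is a Grothendieck category if, and only if, it is precovering, and also if, and only if, it has a cogenerator, which need not be injective. These results contain the theorem of Parra and Saor\'in on the heart of a torsion pair, and they strengthen it already in that case. As an application, a torsionfree class in $\cG$ is closed under direct limits as soon as one injective cogenerator has a torsionfree precover.}
\end{abstract}

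{\bf Mathematics Subject Classification:} 18G80, 18E10, 18E40, 18G25.

\section{Introduction}

Every t-structure, in the sense of Beilinson, Bernstein and Deligne \cite{BBD}, has an abelian heart, and one would like to recognize when this heart is a Grothendieck category. A basic case is the t-structure that Happel, Reiten and Smal\o\ \cite{HRS} attach to a torsion pair $\bt=(\cT,\cF)$ in a Grothendieck category $\cG$. Parra and Saor\'in \cite[Theorem 4.8]{PS1} proved that its heart $\cH_\bt$ is a Grothendieck category exactly when it is AB5, and exactly when the functors $H^k:\cH_\bt\to\cG$ preserve direct limits. They showed that $\cF$ is then closed under direct limits, and they obtained the converse in \cite{PS2}.

Later work has followed two routes. The first one uses homotopy colimits. If the co-aisle is closed under directed homotopy colimits, then the heart is a Grothendieck category (\cite{HA}, \cite{SSV}). Laking \cite{La} proved the converse for smashing left nondegenerate t-structures in compactly generated derivators. In the compactly generated setting, such co-aisles are also known to be precovering (\cite{LV}, \cite{SS}). The second route uses purity. A complete abelian category with an injective cogenerator is AB5 exactly when that cogenerator is pure-injective \cite{PoS}, and Grothendieck hearts are described through pure-injective objects in \cite{AMV} and \cite{SS}. For torsion pairs, pure-injectivity comes for free: \v{C}oupek and \v{S}\v{t}ov\'i\v{c}ek \cite{CS} showed, for $\cF$ generating, that $\cH_\bt$ is a Grothendieck category once it has an injective cogenerator (see \cite{PS3} and \cite{PSV} for general torsion pairs).

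Each of these criteria assumes something about direct limits, or else asks for an object with an injectivity property. In this paper we show that a cogenerator of any kind, or the existence of precovers, is enough. Our main results are listed below. Except in the first one, the t-structures live in $\DG$, where $\cG$ is any Grothendieck category.

\begin{enumerate}
\item (Theorem \ref{t.cogen}) Suppose that a triangulated category with coproducts has a coproduct-preserving cohomological functor to an AB5 category whose shifts detect the zero object. If the heart of a smashing left nondegenerate t-structure in it has a cogenerator, then this heart is AB5.
\item (Part of theorem \ref{t.heart}) If the heart $\cH$ of an arbitrary t-structure is precovering, then the functors $H^k:\cH\to\cG$ preserve direct limits, and hence $\cH$ is AB5. For smashing t-structures, this preservation property is equivalent to $\cH$ being precovering.
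\item (Part of theorem \ref{t.coaisle}) The co-aisle of an arbitrary t-structure is precovering if, and only if, it is closed under direct limits. The heart is then a Grothendieck category.
\item (Part of theorem \ref{t.main}) For the heart of a smashing left nondegenerate t-structure, the following properties are equivalent: being a Grothendieck category, being AB5, having a cogenerator, and being precovering.
\item (Part of corollary \ref{c.torsion}) For any torsion pair in $\cG$, the heart $\cH_\bt$ is a Grothendieck category if, and only if, it has a cogenerator if, and only if, an injective cogenerator of $\cG$ has an $\cF$-precover.
\end{enumerate}

The new implications are those that start from a cogenerator or from a precover. The others are known, or follow by known methods, and we prove them for completeness. Result 5 implies that every precovering torsionfree class in $\cG$ is closed under direct limits. Bican \cite{Bi} had proved this for certain hereditary torsion pairs of modules, the exact ones.

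All five results rest on one construction, a colimit over a tree having many more branches than nodes. Its ancestors are Hunter's counting argument \cite{Hu}, the proofs by Bazzoni \cite{B} and \v{S}\v{t}ov\'i\v{c}ek \cite{St} that cotilting modules are pure-injective, and the tree modules with which Sl\'avik--Trlifaj \cite{ST} and \v{S}aroch \cite{Sa} rule out precovers. Those arguments count extensions. We use instead a diagonal argument, in the spirit of Shelah's black boxes, which needs no vanishing of $\mathrm{Ext}$.

Section 2 fixes the notation and collects the facts that we borrow. Section 3 contains the tree construction and result 1. Results 2, 3 and 4 are proved in section 4. Section 5 returns to torsion pairs and discusses the hypotheses of result 4.

\section{Preliminaries and notation}

An abelian category is \emph{AB3} when it has coproducts, \emph{AB4} when these are moreover exact, and \emph{AB5} when it is AB3 and direct limits are exact. A \emph{Grothendieck category} is an AB5 category with a generator. An object $C$ is a \emph{cogenerator} when $\Hom(?,C)$ is faithful. For a coproduct $K^{(\Gamma)}$ of copies of $K$, we denote by $\pr_\gamma:K^{(\Gamma)}\to K$ the projections, and by $\sigma:K^{(\Gamma)}\to K$ the morphism which is the identity on each copy.

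Given a class of objects $\cX$, an \emph{$\cX$-precover} of an object $A$ is a morphism $X\to A$, with $X\in\cX$, through which every morphism from an object of $\cX$ to $A$ factors. The class is \emph{precovering} when all objects have $\cX$-precovers. A precover of a coproduct of objects of $\cX$ is a retraction. Hence a precovering class which is closed under direct summands is closed under coproducts.

\begin{lemma}\label{l.ab5}
Let $\cA$ be an AB3 abelian category.
\begin{enumerate}
\item Suppose that $\varinjlim X_\alpha\to Y$ is a monomorphism whenever $\lambda$ is an infinite regular cardinal and $(X_\alpha)_{\alpha<\lambda}$ is an ascending chain of subobjects of an object $Y$. Then $\cA$ is AB5.
\item If $\cA$ is AB5, then a morphism into $K^{(\Gamma)}$ which is annihilated by all the $\pr_\gamma$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
1) By \cite[Proposition III.1.2 and Theorem III.1.9]{Mi}, it suffices to know that $\varinjlim X_i\to Y$ is a monomorphism for every directed family $(X_i)_{i\in I}$ of subobjects of $Y$. This follows by induction on $|I|$. Indeed, an infinite directed set is the union of a well-ordered chain of directed subsets of smaller cardinality \cite[Lemma 1.6]{AR}, and that chain has a cofinal subchain indexed by a regular cardinal.

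2) The image of the morphism meets each finite subcoproduct trivially, and by AB5 it is the sum of these intersections.
\end{proof}

A \emph{t-structure} in a triangulated category $\cD$ is a pair $(\cU,\cW)$ of full subcategories, closed under direct summands, such that $\cU[1]\subseteq\cU$, $\Hom(\cU[1],\cW)=0$, and each object $X$ fits in a \emph{truncation triangle}
$$X'\longrightarrow X\longrightarrow X''\plus,\qquad X'\in\cU[1],\quad X''\in\cW .$$
We call $\cU$ the \emph{aisle} and $\cW$ the \emph{co-aisle}. Both are closed under extensions, $\cU$ is closed under coproducts, and $\cW\subseteq\cW[1]$. The \emph{heart} is the abelian category $\cH=\cU\cap\cW$. We write $\tilde H:\cD\to\cH$ for the associated cohomological functor and $\tau_\cU$ for the right adjoint to the inclusion of $\cU$. For any cohomological functor $H$, we put $H^k=H\circ(?[k])$. The t-structure is \emph{smashing} when $\cD$ has coproducts and $\cW$ is closed under them. It is \emph{left nondegenerate} when $\bigcap_{n}\cU[n]=0$.

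Throughout the paper, $\cG$ is a Grothendieck category, $Q$ is an injective cogenerator of $\cG$, and $\CG$ and $\DG$ are the category of complexes and the derived category. There is a natural isomorphism
\begin{equation}\label{e.Q}
\Hom_{\DG}(X,Q[-k])\cong\Hom_\cG(H^k(X),Q).
\end{equation}
Each complex is quasi-isomorphic to a K-injective one, and each morphism of $\DG$ with K-injective target is represented by a chain map. We say that a class $\cX\subseteq\DG$ is \emph{closed under direct limits} when the complexes belonging to $\cX$ are closed under direct limits in $\CG$. For a co-aisle, this is the homotopically smashing condition of \cite{SSV}.

In lemmas \ref{l.closed} and \ref{l.elbashir}, and nowhere else, we use the derived $\infty$-category $\mathbf{D}$ of $\cG$. It is presentable and stable, with homotopy category $\DG$ \cite[Section 1.3.5]{HA}. We need two facts about it.
\begin{enumerate}
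\item[a)] Every direct system in $\mathbf D$ comes from a direct system in $\CG$. Since direct limits are exact in $\cG$, the functor $\CG\to\mathbf D$ preserves them \cite[Propositions 1.3.4.24 and 1.3.4.25]{HA}.
\item[b)] For any t-structure, $\cU$ is coreflective and $\cW$ is reflective in $\mathbf D$. The full subcategory of $\mathbf D$ on the objects of $\cH$ is equivalent to the ordinary category $\cH$ \cite[Section 1.2.1]{HA}.
\end{enumerate}
The next lemma is essentially contained in \cite{SSV}.

\begin{lemma}\label{l.closed}
Let $(\cU,\cW)$ be a t-structure in $\DG$. The aisle is closed under direct limits. The heart is closed under direct limits if, and only if, all the functors $H^k:\cH\to\cG$ preserve direct limits, and in that case $\cH$ is AB5.
\end{lemma}
\begin{proof}
The first assertion follows from a) and b). By the same facts, each direct system $(M_i)$ in $\cH$ can be realized in $\CG$. If $L$ is the direct limit of any such realization, then $L\in\cU$ and its truncation $L''$ is the direct limit of $(M_i)$ in $\cH$. So the canonical morphism $\varinjlim H^k(M_i)\to H^k(\varinjlim_\cH M_i)$ is $H^k(L)\to H^k(L'')$. It is invertible for all $k$ exactly when $L\in\cH$. Finally, \cite[Proposition 3.4]{PS1} says that direct limits are exact in $\cH$ if they are preserved by all the shifts of a cohomological functor to an AB5 category, provided that these shifts detect the zero object of $\cH$.
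\end{proof}

\section{Hearts with a cogenerator}

Let $\cA$ be an AB4 abelian category, let $\lambda$ be an infinite regular cardinal and let $(X_\alpha)_{\alpha<\lambda}$ be an ascending chain of subobjects of an object $Y$. We put $L=\varinjlim X_\alpha$, and we denote by $c_\alpha:X_\alpha\to L$ and $\pi:L\to Y$ the canonical morphisms. By AB4, the sequence
\begin{equation}\label{e.sum}
0\to\coprod_{\alpha<\lambda}X_\alpha\longrightarrow Y^{(\lambda)}\longrightarrow\coprod_{\alpha<\lambda}Y/X_\alpha\to0
\end{equation}
is exact. Its pushout along $(c_\alpha):\coprod X_\alpha\to L$ is an exact sequence
\begin{equation}\label{e.w}
0\to L\stackrel{w}{\longrightarrow}\hat L\longrightarrow\coprod_{\alpha<\lambda}Y/X_\alpha\to0 .
\end{equation}
The components $y_\beta:Y\to\hat L$ of the induced morphism $Y^{(\lambda)}\to\hat L$ satisfy
\begin{equation}\label{e.y}
y_\beta\pi c_\alpha=wc_\alpha\qquad\text{for all }\alpha\le\beta<\lambda .
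\end{equation}
The following lemma is our main tool. It will be applied both in a heart and in $\CG$.

\begin{lemma}\label{l.tree}
In the above situation, let $C$ be any object of $\cA$. There are an object $E$, a set $\Gamma$ and morphisms $e_\gamma:L\to E$ and $p_\gamma:E\to\hat L$, for $\gamma\in\Gamma$, with the following properties:
\begin{enumerate}
\item For each morphism $g:E\to C$ there is a $\gamma\in\Gamma$ such that $ge_\gamma=0$.
\item The morphisms $p_\gamma e_\gamma-w$ and $p_\gamma e_\delta$, for $\delta\ne\gamma$, factor through $\pi$.
\item $E$ is a direct limit of objects which have finite filtrations with factors of the form $X_0$ or $X_\beta/X_\alpha$, where $\alpha<\beta<\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a strong limit cardinal $\mu>\lambda$ of cofinality $\lambda$ which is larger than $|\Hom(L,C)|$ and than every $|\Hom(X_\alpha,C)|$. For instance, take $\mu=\beth_{\xi+\lambda}$ with $\xi$ large. Then $\mu^{<\lambda}=\mu$ and $\mu^\lambda=2^\mu$ (see \cite[Chapter 5]{J}). Let $T$ be the set of all maps $s:\ell(s)\to\mu$, where $\ell(s)$ is an ordinal less than $\lambda$, ordered by extension. A \emph{branch} is a map $\eta:\lambda\to\mu$. So $|T|=\mu$ and there are $2^\mu$ branches.

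Let $E$ be the colimit of the diagram $s\rightsquigarrow X_{\ell(s)}$ on the poset $T$, whose transition morphisms are the inclusions. A morphism $E\to C$ is determined by its components, so that
$$|\Hom(E,C)|\le\mu^\mu=2^\mu .$$
For each branch $\eta$, the nodes $\eta|_\alpha$, with $\alpha<\lambda$, give a morphism $\iota_\eta:L\to E$.

We also define a morphism $q_\eta:E\to\hat L$. If $s\subset\eta$, its component at $s$ is $wc_{\ell(s)}$. Otherwise its component at $s$ is $y_\beta\pi c_{\ell(s)}$, where $\beta$ is the least ordinal with $s(\beta)\neq\eta(\beta)$. Let us check compatibility for nodes $s\subseteq s'$. It is clear if both are contained in $\eta$. If neither is, they have the same $\beta$. If only $s$ is, then the ordinal $\beta$ of $s'$ satisfies $\ell(s)\le\beta$, and (\ref{e.y}) applies. By construction, we have
\begin{equation}\label{e.q}
q_\eta\iota_\eta=w,\qquad q_\eta\iota_\nu=y_\beta\pi\quad\text{if $\nu\ne\eta$ and they first differ at $\beta$.}
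\end{equation}

Put $\Gamma=\Hom(E,C)$. Since $|\Gamma|\cdot\mu\le2^\mu$, there are pairwise disjoint sets of branches $B_\gamma$, for $\gamma\in\Gamma$, each of cardinality $\mu$. Since $\mu>|\Hom(L,C)|$, each $B_\gamma$ contains two different branches $\eta_\gamma$ and $\nu_\gamma$ such that $\gamma\circ\iota_{\eta_\gamma}=\gamma\circ\iota_{\nu_\gamma}$. We define
$$e_\gamma=\iota_{\eta_\gamma}-\iota_{\nu_\gamma},\qquad p_\gamma=q_{\eta_\gamma}.$$
Assertion 1 holds with $\gamma=g$. Assertion 2 follows from (\ref{e.q}), because all the chosen branches are different.

Finally, $E$ is the direct limit of the colimits $E_F$ of the diagram over the finite subposets $F\subset T$ that contain the root. If $F$ consists of the root alone, then $E_F=X_0$. Otherwise, let $s'$ be maximal in $F$ and let $s$ be its immediate predecessor in $F$. Then $E_F$ is the pushout of $X_{\ell(s)}\to E_{F\setminus\{s'\}}$ and the inclusion $X_{\ell(s)}\hookrightarrow X_{\ell(s')}$. So $E_{F\setminus\{s'\}}$ is a subobject of $E_F$ with quotient $X_{\ell(s')}/X_{\ell(s)}$, and assertion 3 follows by induction on $|F|$.
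\end{proof}

\begin{defi}
An object $K$ of $\cA$ is a \emph{$\lambda$-defect} when, for some object $Y$ and some ascending chain $(X_\alpha)_{\alpha<\lambda}$ of subobjects of $Y$, there is a monomorphism $u:K\to L$ such that $\pi u=0$.
\end{defi}

Subobjects of $\lambda$-defects are $\lambda$-defects. By AB4, if $K$ is a $\lambda$-defect then so is $K^{(\Gamma)}$, as witnessed by the chain $(X_\alpha^{(\Gamma)})$ in $Y^{(\Gamma)}$.

\begin{lemma}\label{l.defect}
Suppose that the AB4 category $\cA$ has a cogenerator $C$, and let $K$ be a $\lambda$-defect. There are a set $\Gamma$ and a subobject $N\subseteq K^{(\Gamma)}$ such that $\sigma(N)=K$ and $\pr_\gamma(N)=0$ for all $\gamma\in\Gamma$.
\end{lemma}
\begin{proof}
Take $u:K\to L$ as in the definition and apply lemma \ref{l.tree} to $C$. Let $e:K^{(\Gamma)}\to E$ have components $e_\gamma u$, and put $N=\Ker(e)$. Since $\pi u=0$, we have $p_\gamma e=wu\,\pr_\gamma$. As $wu$ is a monomorphism, it follows that $\pr_\gamma(N)=0$.

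Now form the pushout of $e$ and $\sigma$, with morphisms $a:E\to Z$ and $b:K\to Z$. Then $ae=b\sigma$ and $\Ker(b)=\sigma(N)$. Given $h:Z\to C$, choose $\gamma$ such that $hae_\gamma=0$. Restricting the equality $hae=hb\sigma$ to the $\gamma$-th copy of $K$, we get $hb=0$. Since $C$ is a cogenerator, $b=0$. That is, $\sigma(N)=K$.
\end{proof}

\begin{teor}\label{t.cogen}
Let $\cD$ be a triangulated category with coproducts. Suppose that there is a coproduct-preserving cohomological functor $H:\cD\to\mathcal B$, with $\mathcal B$ an AB5 category, such that $X=0$ whenever $H^k(X)=0$ for all $k\in\mathbb Z$. Let $(\cU,\cW)$ be a left nondegenerate t-structure whose heart $\cH$ is closed under coproducts in $\cD$. If $\cH$ has a cogenerator, then $\cH$ is AB5.
\end{teor}
\begin{proof}
The heart is AB4, because coproducts of triangles are triangles (see \cite[Proposition 3.3]{PS1}). By lemma \ref{l.ab5}(1), it is enough to prove that, for each $\lambda$, every $\lambda$-defect $K_0$ of $\cH$ is zero.

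Lemma \ref{l.defect} gives an exact sequence in $\cH$
$$0\to K_1\longrightarrow N\stackrel{\sigma|_N}{\longrightarrow}K_0\to0,$$
where the inclusion $N\to K_0^{(\Gamma)}$ is annihilated by all the projections. Since $H^k(K_0^{(\Gamma)})\cong H^k(K_0)^{(\Gamma)}$, lemma \ref{l.ab5}(2) shows that $H^k$ vanishes on this inclusion, and hence on $\sigma|_N$. So the connecting morphism $K_0\to K_1[1]$ is taken to a monomorphism by every $H^k$.

Being a subobject of $K_0^{(\Gamma)}$, the object $K_1$ is again a $\lambda$-defect. We can thus iterate and obtain a sequence
$$K_0\longrightarrow K_1[1]\longrightarrow K_2[2]\longrightarrow\cdots,\qquad K_n\in\cH,$$
all of whose arrows are taken to monomorphisms by every $H^k$. Let $M$ be its Milnor colimit, that is, the cone of the endomorphism $1-\mathrm{shift}$ of $\coprod_nK_n[n]$. Dropping finitely many terms of the sequence does not change $M$ \cite[Lemma 1.7.1]{N}. Hence $M\in\cU[n]$ for all $n$, and so $M=0$.

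On the other hand, $H^k(1-\mathrm{shift})$ is a monomorphism, because $\mathcal B$ is AB5. Therefore $H^k(M)\cong\varinjlim H^k(K_n[n])$, and $H^k(K_0)$ embeds in this direct limit. Thus $H^k(K_0)=0$ for all $k$, and $K_0=0$.
\end{proof}

\section{When are the heart and the co-aisle closed under direct limits?}

In this section $(\cU,\cW)$ is an arbitrary t-structure in $\DG$, with heart $\cH$. The central step is the next proposition, where no nondegeneracy is needed.

\begin{prop}\label{p.precover}
The following assertions hold:
\begin{enumerate}
\item If $\cW$ is closed under coproducts and $Q[n]$ has a $\cW$-precover for each $n\in\mathbb Z$, then $\cW$ is closed under direct limits.
\item If $\cH$ is precovering in $\DG$, then $\cH$ is closed under direct limits.
\end{enumerate}
\end{prop}
\begin{proof}
We treat both cases together, putting $\cX=\cW$ in case 1 and $\cX=\cH$ in case 2. In both cases $\cX\subseteq\cW$ and $\cX$ is closed under coproducts. We shall repeatedly use the following consequence of $\Hom(\cU[1],\cW)=0$:
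\begin{center}
$(\dagger)$\quad if $\cone(f)\in\cW[1]$ and $U\in\cU[1]$, then $\Hom(U,f)$ is injective.
\end{center}

\emph{Step 1: reduction to a chain of subcomplexes.} By \cite[Corollary 1.7]{AR}, it suffices to consider a direct system $(X_\alpha)_{\alpha<\lambda}$ in $\CG$ of complexes in $\cX$, where $\lambda$ is an infinite regular cardinal. We may assume that its transition maps are monomorphisms. To see this, define recursively
$$P_\alpha=\varinjlim_{\beta<\alpha}\bar X_\beta,\qquad \bar X_\alpha=X_\alpha\oplus\cone(1_{P_\alpha}),$$
starting with $P_0=0$. The first component of $P_\alpha\to\bar X_\alpha$ is induced by the maps $\bar X_\beta\to X_\beta\to X_\alpha$, and the second one is the canonical inclusion. Then $(\bar X_\alpha)$ is a direct system of monomorphisms. The projections $\bar X_\alpha\to X_\alpha$ are compatible quasi-isomorphisms, so they induce a quasi-isomorphism between the direct limits.

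Put $L=\varinjlim X_\alpha$ and consider its truncation triangle
$$K\stackrel{u}{\longrightarrow}L\stackrel{\pi}{\longrightarrow}Y\plus,\qquad K\in\cU[1],\quad Y\in\cW .$$
In case 2 we have $L\in\cU$ by lemma \ref{l.closed}, and hence $Y\in\cH$. So $Y\in\cX$ in both cases, and we must prove that $K=0$. By (\ref{e.Q}), it suffices to show that any given morphism $\theta:K\to Q[n]$ is zero.

After taking $Y$ to be K-injective and then adding $\cone(1_L)$ to it, we may assume that $\pi$ is a monomorphism of complexes. We are now in the situation of section 3, with $\cA=\CG$. By (\ref{e.sum}) and (\ref{e.w}), the cone of $w$ is isomorphic to the cone of a morphism between two objects of $\cX$, so it lies in $\cW[1]$. The cone $Y$ of $u$ also lies in $\cW[1]$. By $(\dagger)$,
\begin{equation}\label{e.inj}
\Hom(U,wu)\text{ is injective for all }U\in\cU[1].
\end{equation}

\emph{Step 2: choice of the object $C$.} Put $\mathcal Y=\cW$ in case 1 and $\mathcal Y=\cW\cap\cU[-1]$ in case 2. We claim that there is a morphism $j:Q[n]\to C$ such that:
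\begin{enumerate}
\item[i)] $\Hom(K,j)$ is injective;
\item[ii)] $jv=0$ for each $v:V\to Q[n]$ with $V\in\mathcal Y$.
\end{enumerate}
Complete an $\cX$-precover of $Q[n]$ to a triangle $A\to Q[n]\stackrel{j_1}{\to}C_1\plus$. In case 1 we take $j=j_1$. In case 2 we also complete an $\cH[-1]$-precover of $C_1$ to a triangle $B\to C_1\stackrel{j_2}{\to}C\plus$, and we take $j=j_2j_1$. Since $A,B\in\cW$, condition i follows from $(\dagger)$. Condition ii is clear in case 1. In case 2 there is a triangle $M\to V\to M'[-1]\plus$ with $M,M'\in\cH$. The morphism $j_1v$ vanishes on $M$, so it factors through $M'[-1]$, and it is then annihilated by $j_2$. This proves the claim. We represent $C$ by a K-injective complex.

\emph{Step 3: the tree.} Apply lemma \ref{l.tree} in $\CG$ to the complex $C$. Let $e:K^{(\Gamma)}\to E$ be the morphism of $\DG$ with components $e_\gamma u$. Since $\pi u=0$, we have $p_\gamma e=wu\,\pr_\gamma$ for all $\gamma$. Consider triangles
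$$N\stackrel{f}{\longrightarrow}K^{(\Gamma)}\stackrel{e}{\longrightarrow}E\plus\qquad\text{and}\qquad N'\stackrel{a}{\longrightarrow}N\longrightarrow N''\plus,$$
the second one being the truncation triangle of $N$. We have $N''\in\mathcal Y$. This is clear in case 1. In case 2, lemmas \ref{l.tree}(3) and \ref{l.closed} give $E\in\cU$, so that $N$, and hence $N''$, belong to $\cU[-1]$.

For each $\gamma$ we have $wu\,\pr_\gamma fa=p_\gamma efa=0$. As $N'\in\cU[1]$, (\ref{e.inj}) gives $\pr_\gamma fa=0$. By lemma \ref{l.ab5}(2), applied in $\cG$, we get $H^k(fa)=0$ for all $k$. By (\ref{e.Q}), it follows that $\theta\sigma fa=0$. So $\theta\sigma f$ factors through $N''$, and condition ii yields $j\theta\sigma f=0$.

Therefore $j\theta\sigma=ge$ for some $g:E\to C$. Since $C$ is K-injective, $g$ is represented by a chain map, and lemma \ref{l.tree}(1) provides a $\gamma$ with $ge_\gamma=0$. Restricting to the $\gamma$-th copy of $K$, we obtain $j\theta=ge_\gamma u=0$. By condition i, we conclude that $\theta=0$.
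\end{proof}

For the opposite direction we use a theorem of El Bashir \cite[Theorem 3.2]{EB}. It states that a class of objects of a Grothendieck category is precovering (even covering) if it is closed under coproducts and direct limits and has a subset such that each member of the class is a direct limit of objects of that subset.

\begin{lemma}\label{l.elbashir}
If $\cW$ is closed under direct limits, then it is precovering in $\DG$. If $\cH$ is closed under direct limits and has a generator, then it is precovering in $\DG$.
\end{lemma}
\begin{proof}
Let $\cX$ be the class in question, viewed as a full subcategory of $\mathbf D$. It is closed under direct limits in $\mathbf D$, and we claim that it is accessible. For $\cX=\cW$, the reflection onto $\cW$ preserves direct limits as an endofunctor of $\mathbf D$, and the image of an accessible localization is accessible \cite[Proposition 5.5.1.2]{HTT}. For $\cX=\cH$, lemma \ref{l.closed} shows that $\cH$ is a Grothendieck category, so it is locally presentable.

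Let $\tilde{\cX}\subseteq\CG$ consist of the complexes which belong to $\cX$. It is the pullback of $\cX\to\mathbf D$ and $\CG\to\mathbf D$. A pullback of accessible functors between accessible $\infty$-categories is accessible \cite[Proposition 5.4.6.6]{HTT}. Hence the objects of $\tilde{\cX}$ are direct limits of objects from a fixed subset of $\tilde{\cX}$. Moreover, $\tilde{\cX}$ is closed under direct limits and finite coproducts, and so under all coproducts. By El Bashir's theorem, it is precovering in $\CG$. Finally, an $\tilde{\cX}$-precover of a K-injective complex is an $\cX$-precover in $\DG$.
\end{proof}

The last preparatory result is a standard application of Krause's universal cohomological functor (compare \cite{SS}).

\begin{lemma}\label{l.krause}
Suppose that the t-structure is smashing and that $\cH$ is AB5. Then $\cH$ has a generator. If moreover the t-structure is left nondegenerate, then $\cW$ is closed under direct limits.
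\end{lemma}
\begin{proof}
The Gabriel--Popescu theorem gives a ring $R$ and an exact functor $q:R\text{-Mod}\to\cG$ with a right adjoint $s$ such that $qs\cong1_\cG$. We apply both functors to complexes degreewise. Since the t-structure is smashing, the cohomological functor $\tilde H\circ q:\cD(R)\to\cH$ preserves coproducts.

Let $\mathcal P\subset\cD(R)$ be the category of perfect complexes, and let $y:\cD(R)\to\text{Mod-}\mathcal P$ take $Z$ to $\Hom(?,Z)|_{\mathcal P}$. By \cite[Proposition 2.3 and Corollary 2.4]{Kr}, each coproduct-preserving cohomological functor from $\cD(R)$ to an AB5 category is the composition of $y$ with an exact coproduct-preserving functor. Write $\tilde H\circ q\cong\Phi\circ y$ accordingly. Each $M\in\cH$ is isomorphic to $\Phi y(sM)$, so the objects $\Phi y(P)$, with $P\in\mathcal P$, generate $\cH$.

The functor $y$ takes direct limits of complexes to direct limits. So, for a direct system $(X_i)$ in $\CG$, we have canonical isomorphisms
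$$\tilde H(\varinjlim X_i)\cong\Phi y(\varinjlim sX_i)\cong\varinjlim\Phi y(sX_i)\cong\varinjlim\tilde H(X_i).$$
Suppose that all the $X_i$ are in $\cW$, and put $L=\varinjlim X_i$. Then $\tilde H^k(L)=0$ for all $k<0$. Hence the truncation $L'\in\cU[1]$ is annihilated by every $\tilde H^k$, and induction shows that $L'\in\cU[n]$ for all $n$. In the left nondegenerate case, this gives $L\in\cW$.
\end{proof}

We can now state the three main theorems.

\begin{teor}\label{t.heart}
Let $(\cU,\cW)$ be any t-structure in $\DG$, with heart $\cH$. Consider the following assertions:
\begin{enumerate}
\item $\cH$ is precovering in $\DG$.
\item $\cH$ is closed under direct limits.
\item For each direct system $(M_i)$ in $\cH$ and each $k\in\mathbb Z$, the canonical morphism $\varinjlim H^k(M_i)\to H^k(\varinjlim_\cH M_i)$ is an isomorphism.
\item $\cH$ is AB5.
\end{enumerate}
Then $1)\Rightarrow2)\Leftrightarrow3)\Rightarrow4)$. If the t-structure is smashing, or if $\cH$ has a generator, then assertions 1, 2 and 3 are equivalent and imply that $\cH$ is a Grothendieck category.
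\end{teor}
\begin{proof}
The first part is proposition \ref{p.precover}(2) together with lemma \ref{l.closed}. For the second part, assume assertion 2. Then $\cH$ is AB5, and it has a generator, either by hypothesis or by lemma \ref{l.krause}. Lemma \ref{l.elbashir} now gives assertion 1.
\end{proof}

\begin{teor}\label{t.coaisle}
For any t-structure $(\cU,\cW)$ in $\DG$, the following assertions are equivalent:
\begin{enumerate}
\item $\cW$ is precovering in $\DG$.
\item The t-structure is smashing and each $Q[n]$ has a $\cW$-precover.
\item $\cW$ is closed under direct limits.
\end{enumerate}
When they hold, the heart is a Grothendieck category and is precovering in $\DG$.
\end{teor}
\begin{proof}
$1)\Rightarrow2)$ holds because a precovering class closed under direct summands is closed under coproducts. The implications $2)\Rightarrow3)$ and $3)\Rightarrow1)$ are proposition \ref{p.precover}(1) and lemma \ref{l.elbashir}. If $P\to X$ is a $\cW$-precover, then $\tau_\cU P\to P\to X$ is an $\cH$-precover. So the final statement follows from theorem \ref{t.heart}.
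\end{proof}

\begin{teor}\label{t.main}
Let $\cG$ be a Grothendieck category and let $(\cU,\cW)$ be a smashing left nondegenerate t-structure in $\DG$, with heart $\cH$. The following assertions are equivalent:
\begin{enumerate}
\item[0.] $\cH$ is a Grothendieck category.
\item $\cH$ has a cogenerator.
\item $\cH$ is AB5.
\item $\cW$ is closed under direct limits.
\item $\cW$ is precovering in $\DG$.
\item $\cH$ is precovering in $\DG$.
\item The functors $H^k:\cH\to\cG$ preserve direct limits, for all $k\in\mathbb Z$.
\end{enumerate}
\end{teor}
\begin{proof}
$0)\Rightarrow1)$ Every Grothendieck category has an injective cogenerator.

$1)\Rightarrow2)$ Apply theorem \ref{t.cogen} to the functor $H^0:\DG\to\cG$.

$2)\Rightarrow3)$ is part of lemma \ref{l.krause}.

$3)\Rightarrow4)\Rightarrow5)$ follow from theorem \ref{t.coaisle}.

$5)\Rightarrow6)\Rightarrow0)$ follow from theorem \ref{t.heart}.
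\end{proof}

\section{Torsion pairs revisited}

Let $\bt=(\cT,\cF)$ be a torsion pair in $\cG$. Its Happel--Reiten--Smal\o\ t-structure is given by
\begin{align*}
\cU_\bt&=\{X\in\cD^{\le0}(\cG):H^0(X)\in\cT\},\\
\cW_\bt&=\{X\in\cD^{\ge-1}(\cG):H^{-1}(X)\in\cF\},
\end{align*}
and we denote its heart by $\cH_\bt$. It is clearly left nondegenerate, and it is smashing because $\cF$ is closed under coproducts. In the next statement, the equivalence of assertions 0 to 3 is the theorem of Parra and Saor\'in (\cite{PS1}, \cite{PS2}), which our proof does not use.

\begin{cor}\label{c.torsion}
For any torsion pair $\bt=(\cT,\cF)$ in a Grothendieck category $\cG$, the following assertions are equivalent:
\begin{enumerate}
\item[0.] $\cH_\bt$ is a Grothendieck category.
\item $\cH_\bt$ is AB5.
\item The functors $H^k:\cH_\bt\to\cG$ preserve direct limits.
\item $\cF$ is closed under direct limits in $\cG$.
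\item $\cH_\bt$ has a cogenerator.
\item $\cH_\bt$ is precovering in $\DG$.
\item $\cF$ is precovering in $\cG$.
\item Some injective cogenerator $Q$ of $\cG$ has an $\cF$-precover.
\end{enumerate}
\end{cor}
\begin{proof}
Cohomology commutes with direct limits of complexes, so assertion 3 says exactly that $\cW_\bt$ is closed under direct limits. By theorem \ref{t.main}, assertions 0 to 5 are thus equivalent, and they imply that $\cW_\bt$ is precovering.

$3)\Rightarrow6)$ If $A\in\cG$ and $P\to A[1]$ is a $\cW_\bt$-precover, then $H^{-1}(P)\to A$ is an $\cF$-precover, because $\cF[1]\subseteq\cW_\bt$.

$6)\Rightarrow7)$ is trivial.

$7)\Rightarrow3)$ We check assertion 2 of theorem \ref{t.coaisle}. For $n\le0$ we have $Q[n]\in\cW_\bt$, and for $n\ge2$ we have $\Hom(\cW_\bt,Q[n])=0$ by (\ref{e.Q}). It remains to treat $n=1$.

Let $p:F\to Q$ be an $\cF$-precover and take an exact sequence $0\to F\to J^{-1}\to J^0$ with $J^{-1}$ and $J^0$ injective. View $J=(J^{-1}\to J^0)$ as a complex in degrees $-1$ and $0$. Then $J\in\cW_\bt$, and (\ref{e.Q}) gives a morphism $z:J\to Q[1]$ with $H^{-1}(z)=p$.

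Let $v:V\to Q[1]$ be a morphism with $V\in\cW_\bt$, and represent $V$ by a complex in degrees $\ge-1$. We have $H^{-1}(v)=ph$ for some $h:H^{-1}(V)\to F$. By the injectivity of $J^{-1}$ and $J^0$, the morphism $h$ extends to a chain map $\tilde h:V\to J$. Then $z\tilde h=v$ by (\ref{e.Q}). Hence $z$ is a $\cW_\bt$-precover.
\end{proof}

The aisles $\cU_\bt$ lie between $\cD^{\le-1}(\cG)$ and $\cD^{\le0}(\cG)$. Theorem \ref{t.main} applies, in particular, to every smashing t-structure whose aisle is contained in some $\cD^{\le n}(\cG)$. The smashing hypothesis cannot be dropped from that theorem, even one step beyond torsion pairs.

\begin{exem}
Let $k$ be a field, let $R\subset k^{\mathbb N}$ be the ring of eventually constant sequences, with primitive idempotents $\epsilon_n$, and put $\mathfrak a=\bigoplus_nR\epsilon_n$. The functor $j^*:\cD(R)\to\prod_n\cD(k)$, given by $X\rightsquigarrow(\epsilon_nX)_n$, and the restriction of scalars $i_*:\cD(R/\mathfrak a)\to\cD(R)$ are part of a recollement. Here $j_*(V_n)_n=\prod_nV_n$, and $i^*=R/\mathfrak a\otimes_R?$ is exact on modules. By \cite[Th\'eor\`eme 1.4.10]{BBD}, the following classes form a t-structure:
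\begin{align*}
\cU&=\{X:j^*X\in\cD^{\le-2},\ i^*X\in\cD^{\le0}\},\\
\cW&=\{X:j^*X\in\cD^{\ge-2},\ i^!X\in\cD^{\ge0}\}.
\end{align*}
It satisfies $\cD^{\le-2}(R)\subseteq\cU\subseteq\cD^{\le0}(R)$. Its heart contains $V[0]$ for each $R/\mathfrak a$-module $V$, and $P[2]$ for each module $P=\prod_nV_n$, where the $V_n$ are vector spaces. There are no nonzero morphisms between objects of these two kinds.

For $M\in\cH$, we have a triangle $i_*i^!M\to M\to P[2]\plus$, with $P[2]=j_*j^*M$. Applying $i^*$, we see that $i^!M\in\cD^{\le0}$, so that $i^!M\cong V[0]$ for some $V$. The triangle splits, because $\Hom(P[2],V[1])=0$. Thus $\cH$ is a product of copies of $k\text{-Mod}$, and so it is a Grothendieck category. However, it contains all the $R\epsilon_n[2]$ but not their coproduct $\mathfrak a[2]$. Hence it is not precovering in $\cD(R)$.
\end{exem}

Theorems \ref{t.heart} and \ref{t.coaisle} hold without any nondegeneracy assumption. We have not been able to remove that assumption from theorem \ref{t.cogen}, where it serves only to make one Milnor colimit vanish. So we close with the following question.

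\begin{ques}
Suppose that the heart of a smashing t-structure in $\DG$ has a cogenerator. Is this heart a Grothendieck category even when $\bigcap_n\cU[n]\neq0$?
\end{ques}

\end{document}
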